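\documentclass[leqno,11pt]{amsart}
\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\Tw}{Tw}

\title{Lower bounds for the generation time of sums of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

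\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ with an ample line bundle $H$. Olander proved that every object of $\D^b(X)$ can be built from the powers of $H$ with $n$ cones. For curves, Orlov proved that finitely many powers suffice, and the same statement in higher dimension would imply his conjecture on the Rouquier dimension. We show that this statement is false whenever $n\geq 2$ and $(K_X+(n-2)H)\cdot H^{n-1}\geq 0$, in particular for every polarization of every non-uniruled variety of dimension at least two. As an application, if $X$ has Picard number one and some direct sum of line bundles has generation time $n\geq 2$, then $X$ is a projective space, a quadric or a del Pezzo manifold. We also obtain a necessary condition for a sum of semistable sheaves to have generation time $n$. In all cases the obstruction is a vector bundle on a curve in $X$ with a long Harder--Narasimhan filtration.
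\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure a triangulated category is to count the cones needed to build all of its objects from a single one. For a smooth projective variety $X$ and an object $G$ of the bounded derived category $\D^b(X)$, this number is the \emph{generation time} $\gt(G)$. Its minimum over all $G$ is the \emph{Rouquier dimension} of $\D^b(X)$. If $X$ has dimension $n$, then the Rouquier dimension lies between $n$ and $2n$ by \cite{Rou}, and \emph{Orlov's conjecture} \cite{Orl} predicts that it equals $n$.

In the basic examples the value $n$ is attained by a direct sum of line bundles. On $\PP^n$ one takes $\oh\oplus\dots\oplus\oh(n)$ by \cite{Bei}. On a curve, Orlov \cite{Orl} takes $L^{-1}\oplus\oh\oplus L\oplus L^2$, where $L$ is any line bundle of sufficiently large degree. The conjecture holds for toric varieties by \cite{FH,HHL}, and the generator of \cite{HHL} is again a sum of line bundles. Recently, Khromenkov and Pirozhkov \cite{KP} glued generators of Orlov's type to prove the conjecture for projective bundles over curves and for rational surfaces. Their introduction surveys the other cases in the literature.

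For an arbitrary $X$ and an arbitrary ample line bundle $H$, Olander \cite{Ola} proved that each object of $\D^b(X)$ can be built with $n$ cones from the powers $H^i$, $i\in\ZZ$. The powers that are used depend on the object. This leads to the following uniform version of his theorem.

\begin{question}\label{question}
Is there an integer $M$ such that $\bigoplus_{|i|\leq M}H^i$ has generation time $n$?
\end{question}

The answer is yes for every polarized curve and for $(\PP^n,\oh(1))$. A positive answer for one polarization of $X$ implies Orlov's conjecture for $X$.

\subsection{Main Results}

\subsubsection{Finitely many powers vs.\ all powers}

We answer Question \ref{question} in the negative in every dimension $n\geq 2$.

\begin{theorem}[Theorem \ref{ample}, Corollary \ref{nonuniruled}]\label{intro ample}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$, and let $H$ be an ample line bundle with
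\[ (K_X+(n-2)H)\cdot H^{n-1}\geq 0. \]
Let $G$ be a finite direct sum of line bundles, each numerically equivalent to a power of $H$. Then $\gt(G)\geq n+1$. In particular, if $X$ is not uniruled, then Question \ref{question} has a negative answer for every $H$.
\end{theorem}

When the Picard number is one, the theorem applies to all line bundles, and only a short list of varieties escapes it.

\begin{theorem}[Theorem \ref{rank one}]\label{intro rank one}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ and Picard number one. If a direct sum of line bundles on $X$ has generation time $n$, then $X$ is a Fano variety of index at least $n-1$, that is, a projective space, a quadric or a del Pezzo manifold.
\end{theorem}

Thus $\PP^2$ is the only surface of Picard number one with such a generator. There is none on a prime Fano threefold of index one, nor on a smooth hypersurface of degree at least four and dimension at least three.

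\subsubsection{Semistable generators}

The method also shows what a fast generator must contain. Write $\mu_H(F)=c_1(F)\cdot H^{n-1}/\rk F$.

\begin{theorem}[Theorem \ref{semistable}]\label{intro semistable}
Let $n\geq 2$, and assume that $K_X\cdot H^{n-1}\geq 0$. Let $G_1,\dots,G_m$ be $\mu_H$-semistable torsion-free sheaves whose direct sum has generation time $n$. Then there are indices $a,b$ such that
\[ \Ext^1(G_a,G_b)\neq 0 \quad\text{and}\quad \mu_H(G_a)-\mu_H(G_b)>K_X\cdot H^{n-1}. \]
\end{theorem}

This excludes, for instance, all sums of semihomogeneous bundles on an abelian variety of Picard number one and dimension at least two (Corollary \ref{abelian}).

\begin{remark}
These results neither prove nor disprove Orlov's conjecture, which allows arbitrary generators. We also do not decide whether line bundles attain generation time $n$ on the quadrics and del Pezzo manifolds left over by Theorem \ref{intro rank one}.
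\end{remark}

Generation times larger than $n$ have been found before for particular generators. Ballard and Favero \cite{BF} computed the generation time of tilting objects, and Ballard, Favero and Katzarkov \cite{BFK} gave lower bounds by means of sequences of ghost maps. Ma, Tu and Yang \cite{MTY} used chains of non-split extensions to construct generators with arbitrarily large generation time. Question \ref{question} calls for a different kind of bound, one that survives when more and more summands are added to the generator. We too use a chain of non-split extensions, but to construct the object being generated. It is a vector bundle $E$ on a curve in $X$, whose Harder--Narasimhan slopes run in small steps across the whole range of slopes of $G$. A construction of $E$ with $n$ cones attaches a scalar to each Harder--Narasimhan factor. This scalar is $0$ at one end and $1$ at the other, while the extensions force it to be constant.

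\subsection{Organization of the paper}
Section \ref{prelim} recalls generation time and describes it in terms of twisted complexes. Section \ref{bound} constructs the bundle $E$ and proves the general lower bound, Theorem \ref{main}. Section \ref{applications} deduces Theorems \ref{intro ample}, \ref{intro rank one} and \ref{intro semistable}.

\section{Generation time and twisted complexes}\label{prelim}

This section fixes notation and records the standard facts that we need. All varieties are smooth, connected and projective over $\CC$.

\subsection{Generation time}

For classes $\mathcal{I},\mathcal{J}$ of objects of $\D^b(X)$, let $\mathcal{I}*\mathcal{J}$ be the class of objects $T$ that fit in an exact triangle $I\to T\to J$ with $I\in\mathcal{I}$ and $J\in\mathcal{J}$. This operation is associative by the octahedral axiom. We use the same notation for single objects.

\begin{definition}
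Let $G\in\D^b(X)$. We write $E\in\langle G\rangle_n$ if $E$ is a direct summand of an object of $T_0*T_1*\dots*T_n$, where each $T_l$ is a finite direct sum of shifts of $G$. The \emph{generation time} $\gt(G)$ is the least $n$ with $\langle G\rangle_n=\D^b(X)$, and is $\infty$ if there is no such $n$.
\end{definition}

Taking direct summands after each cone gives the same class $\langle G\rangle_n$; see \cite[Section 2.2]{BVdB}. As in \cite{BFK}, the index counts cones.

\subsection{Twisted complexes}\label{twisted}

We refer to \cite[Chapter I]{Sei} for the following material. Let $G_1,\dots,G_m$ be coherent sheaves on $X$. The full subcategory on these objects in a dg-enhancement of $\D^b(X)$ has a strictly unital minimal $A_\infty$-model $\cA$, with morphism spaces $\Ext^\bullet(G_a,G_b)$. The twisted complexes over $\cA$ form an $A_\infty$-category $\Tw\cA$, and there is a fully faithful exact functor $H^0(\Tw\cA)\to\D^b(X)$ which sends $G_a$ to $G_a$. We identify a twisted complex with its image.

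A twisted complex $T$ consists of a finite set $V$ of \emph{vertices}, an object $G_v[-c(v)]$ for each $v\in V$, where $G_v\in\{G_1,\dots,G_m\}$ and $c(v)\in\ZZ$, and a strictly triangular matrix of elements
\[ \partial_{uv}\in\Ext^{1+c(u)-c(v)}(G_u,G_v) \]
which satisfies the Maurer--Cartan equation. We draw an \emph{arrow} $u\to v$ when $\partial_{uv}\neq 0$, and call $q=1+c(u)-c(v)$ its \emph{degree}. Since the $G_a$ are sheaves, every arrow has degree $q\geq 0$. Paths are always directed, and may have length zero.

A subset $Z\subset V$ is \emph{convex} if it contains every path whose two ends lie in $Z$. The $(u,v)$-entry of the Maurer--Cartan equation involves only paths from $u$ to $v$. Hence restricting $\partial$ to a convex subset $Z$ gives a twisted complex $T_Z$, which is an iterated extension of the objects $G_v[-c(v)]$, $v\in Z$. A subset $S\subset Z$ is \emph{closed in $Z$} if there is no arrow from $S$ to $Z\setminus S$. In that case $S$ and $Z\setminus S$ are convex, and there is an exact triangle
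\begin{equation}\label{triangle}
T_S\longrightarrow T_Z\longrightarrow T_{Z\setminus S}\longrightarrow T_S[1].
\end{equation}

We call a closed morphism $T_Z\to T_{Z'}$ a \emph{coordinate map} if it is the identity on the summands indexed by a subset of $Z\cap Z'$, its \emph{support}, and has no other non-zero entries. The inclusion and the projection in \eqref{triangle} are coordinate maps. By strict unitality, the composition of two coordinate maps is the coordinate map supported on the intersection of their supports.

\begin{lemma}\label{height}
Let $G=G_1\oplus\dots\oplus G_m$ and $E\in\langle G\rangle_n$. Then $E$ is a direct summand of a twisted complex $T$ which admits a function $h\colon V\to\{0,\dots,n\}$ with the following properties.
\begin{enumerate}
\item For every arrow $u\to v$ we have $h(u)>h(v)$.
\item If an arrow $u\to v$ has degree zero and $h(u)=h(v)+1$, then $\partial_{uv}\colon G_u\to G_v$ is not an isomorphism.
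\end{enumerate}
\end{lemma}

\begin{proof}
Choose $T\in T_0*\dots*T_n$ with $E$ as a direct summand, where each $T_l$ is given as a direct sum of shifts of the $G_a$, and where the total number of these summands is as small as possible. The object $T$ is obtained from $T_0$ by successively taking cones of morphisms from $T_1[-1],\dots,T_n[-1]$. Since $H^0(\Tw\cA)\to\D^b(X)$ is fully faithful and exact, we can form these cones in $\Tw\cA$. Thus $T$ is a twisted complex whose vertices are the given summands. Put $h(v)=l$ for the summands of $T_l$. Then (1) holds.

Suppose that (2) fails for an arrow $u\to v$ with $h(v)=l$. The set $Z=h^{-1}(\{l,l+1\})$ is convex, and $T_Z$ is the cone of a morphism $\varphi\colon T_{l+1}[-1]\to T_l$ whose $(u,v)$-entry is invertible. Row and column operations identify $\varphi$ with the direct sum of this entry and a morphism $T'_{l+1}[-1]\to T'_l$, where $T'_{l+1}$ and $T'_l$ are obtained by deleting the summands $u$ and $v$. Hence $T_Z\in T'_l*T'_{l+1}$. By \eqref{triangle} and associativity,
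\[ T\in T_0*\dots*T_{l-1}*T'_l*T'_{l+1}*T_{l+2}*\dots*T_n, \]
which contradicts minimality.
\end{proof}

\section{Vector bundles on curves and the lower bound}\label{bound}

Throughout this section, $X$ has dimension $n\geq 2$, and $C\subset X$ is a smooth connected curve of genus $g\geq 2$. We fix coherent sheaves $G_1,\dots,G_m$ on $X$ which are locally free of positive rank in a neighbourhood of $C$, and whose restrictions to $C$ are semistable. We write $\mu_a$ for the slope of $G_a|_C$, and $G=G_1\oplus\dots\oplus G_m$. Sheaves on $C$ are regarded as sheaves on $X$ by push-forward.

\subsection{The test bundle}

We use the following theorem of Faltings \cite{Fal}: for every semistable bundle $W$ on $C$ there is a non-zero vector bundle $F$ with $H^0(C,W\otimes F)=H^1(C,W\otimes F)=0$.

\begin{lemma}\label{natural}
Let $\mathcal{W}$ be a finite set of semistable bundles on $C$. There is an integer $R\geq 2$, divisible by their ranks, and for every $j\in\ZZ$ there is a stable bundle $L_j$ of rank $R$ with $\chi(L_j)=j$, such that for all $W\in\mathcal{W}$
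\[
H^0(C,W\otimes L_j)=0 \ \text{ if } j+R\mu(W)\leq 0, \qquad
H^1(C,W\otimes L_j)=0 \ \text{ if } j+R\mu(W)\geq 0.
\]
\end{lemma}

\begin{proof}
For each $W$ choose $F_W$ as in Faltings' theorem. Let $R\geq 2$ be a common multiple of the ranks of all the $W$ and $F_W$. After replacing $F_W$ by a direct sum of copies of itself, we may assume that it has rank $R$. Riemann--Roch gives $\chi(F_W)=-R\mu(W)$.

If $j\leq\chi(F_W)$, then a subsheaf $L\subset F_W$ of colength $\chi(F_W)-j$ has $\chi(L)=j$ and $H^0(W\otimes L)=0$. If $j\geq\chi(F_W)$, then a vector bundle $L\supset F_W$ with quotient of length $j-\chi(F_W)$ has $\chi(L)=j$ and $H^1(W\otimes L)=0$. So each required vanishing defines a non-empty open substack of the stack of bundles of rank $R$ and Euler characteristic $j$. So does stability, because $g\geq 2$. This stack is irreducible, and we take $L_j$ in the intersection of these finitely many open substacks.
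\end{proof}

Apply Lemma \ref{natural} to the bundles $(G_a|_C)^\vee$ and $(G_a|_C)^\vee\otimes\omega_X|_C$. Define integers
\[ d_a=R\mu_a, \qquad \kappa=R\,(K_X\cdot C), \]
and choose $N\geq 1$ such that
\begin{equation}\label{range}
-N\leq d_a\leq N+\kappa \quad\text{for all } a.
\end{equation}

\begin{lemma}\label{test}
There is a vector bundle $E$ on $C$ with a filtration
\[ 0=E_{\geq N+1}\subset E_{\geq N}\subset\dots\subset E_{\geq -N}=E, \qquad E_{\geq j}/E_{\geq j+1}\cong L_j, \]
such that for $-N\leq j<N$ the extension
\begin{equation}\label{link}
0\longrightarrow L_{j+1}\longrightarrow E_{\geq j}/E_{\geq j+2}\longrightarrow L_j\longrightarrow 0
\end{equation}
does not split.
\end{lemma}

\begin{proof}
We have $\chi(L_j^\vee\otimes L_{j+1})=R-R^2(g-1)<0$, so $\Ext^1_C(L_j,L_{j+1})\neq 0$. Start with $E_{\geq N}=L_N$, and suppose that $E_{\geq j+1}$ has been constructed. Since $C$ is a smooth curve, the map $\Ext^1_C(L_j,E_{\geq j+1})\to\Ext^1_C(L_j,L_{j+1})$ is surjective. Define $E_{\geq j}$ by any class with non-zero image.
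\end{proof}

We fix such a bundle $E$. For $|j|\leq N$ put $E_{\leq j}=E/E_{\geq j+1}$, and let $\gamma_j\colon E_{\geq j}\to E\to E_{\leq j}$ be the natural map. Its image is $L_j$.

\begin{lemma}\label{scalars}\leavevmode
\begin{enumerate}
\item For $|j|\leq N$ we have $\Hom_X(E_{\geq j},E_{\leq j})=\CC\gamma_j$.
\item Let $-N\leq j<N$ and $p\in\Hom_X(E_{\geq j},E_{\leq j+1})$. Write $\lambda\gamma_j$ for the composition of $p$ with $E_{\leq j+1}\to E_{\leq j}$, and $\lambda'\gamma_{j+1}$ for the restriction of $p$ to $E_{\geq j+1}$. Then $\lambda=\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Morphisms between these sheaves are the same on $X$ and on $C$. The $L_i$ are stable with slopes increasing in $i$, so $\Hom(L_i,L_{i'})=0$ for $i>i'$. Hence, for $j\leq j'$, a morphism $E_{\geq j}\to E_{\leq j'}$ vanishes on $E_{\geq j'+1}$ and has image in $E_{\geq j}/E_{\geq j'+1}$. It therefore comes from an endomorphism of $E_{\geq j}/E_{\geq j'+1}$. For $j'=j$ this proves (1), since $L_j$ is simple.

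In (2) we obtain an endomorphism of the extension \eqref{link} which acts by $\lambda'$ on $L_{j+1}$ and by $\lambda$ on $L_j$. The class $e$ of the extension then satisfies $\lambda'e=\lambda e$, and $e\neq 0$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $|j|\leq N$, let $c\in\ZZ$, and let $s\leq 0$.
\begin{enumerate}
\item If $c\geq 2-n$, or if $c=1-n$ and $d_a\leq j+\kappa$, then $\Hom_X(E_{\geq j},G_a[-c][s])=0$.
\item If $c\leq -1$, or if $c=0$ and $d_a\geq j$, then $\Hom_X(G_a[-c],E_{\leq j}[s])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G_a$ is locally free near $C$, Serre duality on $X$ shows that the group in (1) is dual to
\[ H^{n+c-s}\bigl(C,(G_a|_C)^\vee\otimes\omega_X|_C\otimes E_{\geq j}\bigr). \]
The degree $n+c-s$ is at least two unless $c=1-n$ and $s=0$. In that case it is one, and every factor $L_i$ of $E_{\geq j}$ satisfies $i+\kappa-d_a\geq 0$. So the group vanishes by Lemma \ref{natural}.

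The group in (2) is $H^{c+s}(C,(G_a|_C)^\vee\otimes E_{\leq j})$. The degree $c+s$ is negative unless $c=s=0$. In that case every factor $L_i$ of $E_{\leq j}$ satisfies $i-d_a\leq 0$, and Lemma \ref{natural} applies again.
\end{proof}

\subsection{The lower bound}

The following theorem is the source of all the results in the introduction.

\begin{theorem}\label{main}
Let $X$, $C$ and $G_1,\dots,G_m$ be as at the beginning of this section. Suppose that there are real numbers $\delta,\varepsilon\geq 0$ such that:
\begin{enumerate}
\item[(a)] if there is a non-zero morphism $G_a\to G_b$ which is not an isomorphism, then $\mu_b\geq\mu_a+\delta$;
\item[(b)] if $\Ext^1_X(G_a,G_b)\neq 0$, then $\mu_b\geq\mu_a-\varepsilon$;
\item[(c)] $K_X\cdot C+(n-2)\delta\geq\varepsilon$.
\end{enumerate}
Then the bundle $E$ of Lemma \ref{test} does not lie in $\langle G\rangle_n$. In particular, $\gt(G)\geq n+1$.
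\end{theorem}

The proof is by contradiction, and takes three lemmas. Assume that $E\in\langle G\rangle_n$. Choose $T$ and $h$ as in Lemma \ref{height}, together with morphisms
\[ E\xrightarrow{\ \alpha\ }T\xrightarrow{\ \beta\ }E, \qquad \beta\circ\alpha=\mathrm{id}_E. \]
For a vertex $v$ with $G_v=G_a$, put $d(v)=d_a$. For $|j|\leq N$ define
\begin{align*}
I_j&=\{v\in V \mid c(v)\leq -n, \text{ or } c(v)=1-n \text{ and } d(v)>j+\kappa\},\\
P_j&=\{v\in V \mid c(v)\geq 1, \text{ or } c(v)=0 \text{ and } d(v)<j\}.
\end{align*}
These are the vertices to which parts (1) and (2) of Lemma \ref{vanishing}, respectively, do not apply. Let $S_j$ be the set of end points of paths starting in $I_j$, and let $Q_j$ be the set of starting points of paths ending in $P_j$. Then $S_j$ and $V\setminus Q_j$ are closed in $V$, and
\[ I_j\subset S_j,\qquad P_j\subset Q_j,\qquad S_{j+1}\subset S_j,\qquad Q_j\subset Q_{j+1}. \]
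By Lemma \ref{vanishing} and the triangle \eqref{triangle}, the coordinate maps induce bijections
\begin{align}
\Hom(E_{\geq j},T_{S_i})&\xrightarrow{\ \sim\ }\Hom(E_{\geq j},T) \quad\text{for } i\leq j, \label{lift}\\
\Hom(T_{Q_i},E_{\leq j})&\xrightarrow{\ \sim\ }\Hom(T,E_{\leq j}) \quad\text{for } i\geq j. \label{descend}
\end{align}
In particular, the restriction of $\alpha$ to $E_{\geq j}$ and the composition of $\beta$ with $E\to E_{\leq j}$ come from unique morphisms
\[ \alpha_j\colon E_{\geq j}\longrightarrow T_{S_j}, \qquad \beta_j\colon T_{Q_j}\longrightarrow E_{\leq j}. \]

Define the \emph{weight} of a vertex by $w(v)=c(v)+h(v)$. This is the reindexing used in Deligne's d\'ecalage of a filtered complex \cite{Del}. For an arrow $u\to v$ of degree $q$ we have
\begin{equation}\label{drop}
w(u)-w(v)=q+\bigl(h(u)-h(v)-1\bigr),
\end{equation}
and both terms on the right are non-negative. Thus the weight does not increase along a path.

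\begin{lemma}\label{split}
Let $j,j'\in[-N,N]$ with $j'\in\{j,j+1\}$, and let $Z=S_j\cap Q_{j'}$. Then every vertex of $Z$ has weight $0$ or $1$, and no arrow joins two vertices of $Z$ of different weights.
\end{lemma}

\begin{proof}
Since $0\leq h\leq n$, we have $w\leq 1$ on $I_j$ and $w\geq 0$ on $P_{j'}$. Every vertex of $Z$ lies on a path from $I_j$ to $P_{j'}$, so the first assertion follows.

Suppose that an arrow joins two vertices of $Z$ of different weights. Extend it to a path from some $u\in I_j$ to some $v\in P_{j'}$. Then $w(u)=1$ and $w(v)=0$. By the definitions of $I_j$ and $P_{j'}$, this forces
\[ c(u)=1-n,\quad h(u)=n,\quad d(u)\geq j+\kappa+1 \]
and
\[ c(v)=0,\quad h(v)=0,\quad d(v)\leq j'-1\leq j. \]
Exactly one arrow of the path lowers the weight, and it lowers it by one. By \eqref{drop}, this arrow either has degree one and lowers $h$ by one, or has degree zero and lowers $h$ by two. By (b) in the first case and (a) in the second, it lowers $d$ by at most $R\varepsilon$.

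Again by \eqref{drop}, every other arrow of the path has degree zero and lowers $h$ by one. There are at least $n-2$ of them, because $h$ falls from $n$ to $0$. None of them is an isomorphism, by Lemma \ref{height}(2), so by (a) each raises $d$ by at least $R\delta$. Using (c), we get
\[ d(v)\geq d(u)+(n-2)R\delta-R\varepsilon\geq j+1+R\bigl(K_X\cdot C+(n-2)\delta-\varepsilon\bigr)\geq j+1. \]
This contradicts $d(v)\leq j$.
\end{proof}

Keep the notation of Lemma \ref{split}, and let $Z^0,Z^1\subset Z$ be the sets of vertices of weight $0$ and $1$. The set $Z$ is convex, and the lemma says that $T_Z=T_{Z^0}\oplus T_{Z^1}$. Moreover, $S_j\setminus Z$ is closed in $S_j$, and $Z$ is closed in $Q_{j'}$. We can therefore form the composition
\[ \theta_{j,j'}\colon T_{S_j}\longrightarrow T_Z\longrightarrow T_{Z^0}\longrightarrow T_Z\longrightarrow T_{Q_{j'}}. \]
It is the coordinate map with support $S_j\cap Q_{j'}\cap\{w=0\}$. Put
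\[ p_{j,j'}=\beta_{j'}\circ\theta_{j,j'}\circ\alpha_j\colon E_{\geq j}\longrightarrow E_{\leq j'}. \]
By Lemma \ref{scalars}(1), there are unique scalars $\lambda_j\in\CC$ with $p_{j,j}=\lambda_j\gamma_j$.

\begin{lemma}\label{constant}
For $-N\leq j<N$ we have $\lambda_j=\lambda_{j+1}$.
\end{lemma}

\begin{proof}
Consider the inclusions and projections
\begin{align*}
\iota&\colon E_{\geq j+1}\to E_{\geq j}, & \iota_T&\colon T_{S_{j+1}}\to T_{S_j},\\
\pi&\colon E_{\leq j+1}\to E_{\leq j}, & \pi_T&\colon T_{Q_{j+1}}\to T_{Q_j}.
\end{align*}
The morphisms $\alpha_j\circ\iota$ and $\iota_T\circ\alpha_{j+1}$ both lift $\alpha|_{E_{\geq j+1}}$ to $T_{S_j}$, so they are equal by \eqref{lift}. In the same way, $\pi\circ\beta_{j+1}=\beta_j\circ\pi_T$ by \eqref{descend}. Comparing the supports of coordinate maps gives
\[ \theta_{j,j+1}\circ\iota_T=\theta_{j+1,j+1},\qquad \pi_T\circ\theta_{j,j+1}=\theta_{j,j}. \]
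Hence $p_{j,j+1}\circ\iota=p_{j+1,j+1}$ and $\pi\circ p_{j,j+1}=p_{j,j}$. Now apply Lemma \ref{scalars}(2) to $p_{j,j+1}$.
\end{proof}

\begin{lemma}\label{ends}
We have $\lambda_{-N}=0$ and $\lambda_N=1$.
\end{lemma}

\begin{proof}
By \eqref{range}, we have $P_{-N}=\{c\geq 1\}$. So $w\geq 1$ on $P_{-N}$, and hence on $Q_{-N}$. Thus $\theta_{-N,-N}$ has empty support, and $\lambda_{-N}=0$.

By \eqref{range}, we also have $I_N=\{c\leq -n\}$. So $w\leq 0$ on $I_N$, and hence on $S_N$. Since $w\geq 0$ on $Q_N$, the support of $\theta_{N,N}$ is all of $S_N\cap Q_N$. Thus $\theta_{N,N}$ is the composition $T_{S_N}\to T\to T_{Q_N}$. It follows that $p_{N,N}$ is the composition
\[ E_{\geq N}\longrightarrow E\xrightarrow{\ \beta\circ\alpha\ }E\longrightarrow E_{\leq N}, \]
which is $\gamma_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{constant} and \ref{ends} contradict each other. Hence $E\notin\langle G\rangle_n$.
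\end{proof}

\section{Generation times of line bundles and semistable sheaves}\label{applications}

We now check the hypotheses of Theorem \ref{main} in several situations. In this section $X$ has dimension $n\geq 2$, and $H$ is an ample line bundle. For $k\gg 0$, let $C_k$ be the intersection of $n-1$ general members of $|kH|$. By Bertini's theorem and adjunction, it is a smooth connected curve of genus at least two. Its class is $k^{n-1}H^{n-1}$.

\subsection{Powers of an ample line bundle}

\begin{theorem}\label{ample}
Suppose that $X$ contains a smooth connected curve $C$ of genus at least two with $(K_X+(n-2)H)\cdot C\geq 0$. This is the case if $(K_X+(n-2)H)\cdot H^{n-1}\geq 0$. Let $G$ be a finite direct sum of line bundles, each numerically equivalent to a power of $H$. Then some vector bundle on $C$ does not lie in $\langle G\rangle_n$. In particular, $\gt(G)\geq n+1$.
\end{theorem}

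\begin{proof}
For the second sentence, take $C=C_k$. Now write $G=\bigoplus G_a$ with $G_a\equiv t_aH$ and $t_a\in\ZZ$. The line bundle $G_a|_C$ is semistable of slope $\mu_a=t_a(H\cdot C)$. We apply Theorem \ref{main} with $\delta=H\cdot C$ and $\varepsilon=0$.

A non-zero morphism $G_a\to G_b$ which is not an isomorphism vanishes on a non-zero effective divisor numerically equivalent to $(t_b-t_a)H$. Hence $t_b\geq t_a+1$, which is (a). If $t_b<t_a$, then $G_a\otimes G_b^{-1}$ is ample. Since $n\geq 2$, Kodaira vanishing gives $\Ext^1(G_a,G_b)=H^1(X,G_a^{-1}\otimes G_b)=0$, which is (b). Condition (c) is the assumption on $C$.
\end{proof}

\begin{corollary}\label{nonuniruled}
Question \ref{question} has a negative answer in each of the following cases:
\begin{enumerate}
\item $n\geq 2$, the variety $X$ is not uniruled, and $H$ is any ample line bundle;
\item $n\geq 3$, the variety $X$ is arbitrary, and $H$ is a sufficiently high power of a given ample line bundle.
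\end{enumerate}
\end{corollary}

\begin{proof}
If $K_X\cdot H^{n-1}<0$, then the curves $C_k$ cover a dense subset of $X$ and have negative canonical degree, so $X$ is uniruled by \cite{MM}. Hence $(K_X+(n-2)H)\cdot H^{n-1}\geq 0$ in case (1). The same inequality holds in case (2), because $K_X+(n-2)H$ is ample.
\end{proof}

\begin{remark}
By Olander's theorem, the bundle $E$ constructed for $\bigoplus_{|i|\leq M}H^i$ does lie in $\langle\bigoplus_{|i|\leq M'}H^i\rangle_n$ for some $M'>M$. For this larger generator, condition \eqref{range} no longer holds. Also, the proof of (b) uses $n\geq 2$. On a curve, sufficiently negative line bundles have non-zero $H^1$, so there is no conflict with Orlov's theorem.
\end{remark}

\subsection{Varieties of Picard number one}

Recall that the index of a Fano variety is the largest integer dividing $-K_X$ in $\Pic X$. By \cite{KO}, it is at most $n+1$; it equals $n+1$ only for $\PP^n$, and $n$ only for quadrics. Fano varieties of index $n-1$ are called \emph{del Pezzo manifolds}, and they are classified in \cite{Fuj}.

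\begin{theorem}\label{rank one}
Suppose that $X$ has Picard number one, and that a direct sum of line bundles on $X$ has generation time $n$. Then $X$ is a Fano variety of index at least $n-1$.
\end{theorem}

\begin{proof}
Let $H$ be an ample generator of $\Pic X$ modulo numerical equivalence, and write $-K_X\equiv rH$ with $r\in\ZZ$. Every line bundle is numerically equivalent to a power of $H$, so Theorem \ref{ample} gives $(n-2-r)H^n<0$. Thus $r\geq n-1\geq 1$, and $X$ is Fano. Numerical and linear equivalence agree on a Fano variety, so $r$ is its index.
\end{proof}

\begin{corollary}
Every finite direct sum of line bundles on $X$ has generation time at least $n+1$ in each of the following cases:
\begin{enumerate}
\item $X$ is a surface of Picard number one other than $\PP^2$;
\item $X$ is a Fano threefold of Picard number one and index one;
\item $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d\geq 4$, and $n\geq 3$.
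\end{enumerate}
\end{corollary}

\begin{proof}
Generation times are at least $n$ by \cite{Rou}, so it suffices to apply Theorem \ref{rank one}. For (1), the only Fano surface of Picard number one is $\PP^2$. In (2) the index is $n-2$. In (3) we have $\Pic X=\ZZ\,\oh_X(1)$ by the Lefschetz theorem, and $\omega_X^{-1}=\oh_X(n+2-d)$ with $n+2-d\leq n-2$.
\end{proof}

\subsection{Semistable sheaves}

\begin{theorem}\label{semistable}
Suppose that $K_X\cdot H^{n-1}\geq 0$. Let $G_1,\dots,G_m$ be non-zero $\mu_H$-semistable torsion-free sheaves such that
\[ \Ext^1(G_a,G_b)=0 \quad\text{whenever}\quad \mu_H(G_a)-\mu_H(G_b)>K_X\cdot H^{n-1}. \]
Then $\gt(G_1\oplus\dots\oplus G_m)\geq n+1$.
\end{theorem}

\begin{proof}
Take $C=C_k$, with $k$ sufficiently large and divisible. Each $G_a$ is locally free outside a closed subset of codimension at least two, which $C$ avoids. By Flenner's restriction theorem \cite[Theorem 7.1.1]{HL}, a $\mu_H$-semistable sheaf restricts to a semistable bundle on a general complete intersection curve of sufficiently high degree. So $G_a|_C$ is semistable, of slope $\mu_a=k^{n-1}\mu_H(G_a)$.

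We apply Theorem \ref{main} with $\delta=0$ and $\varepsilon=K_X\cdot C=k^{n-1}K_X\cdot H^{n-1}$. Condition (a) follows from semistability, condition (b) is the hypothesis, and (c) is an equality.
\end{proof}

\begin{corollary}\label{abelian}
Let $X$ be an abelian variety of dimension $n\geq 2$ and Picard number one. Then every finite direct sum of semihomogeneous vector bundles on $X$ has generation time at least $n+1$.
\end{corollary}

\begin{proof}
Let $G_1,\dots,G_m$ be the summands. By \cite{Muk}, the pull-back of a semihomogeneous bundle under a suitable isogeny is an iterated extension of numerically equivalent line bundles. Choose one isogeny $f\colon Y\to X$ that works for all the $G_a$. Then $f^*G_a$ is $\mu_{f^*H}$-semistable, so $G_a$ is $\mu_H$-semistable.

Suppose that $\mu_H(G_a)>\mu_H(G_b)$. Since $Y$ has Picard number one, $f^*(G_a^\vee\otimes G_b)$ is an iterated extension of inverses of ample line bundles. Its first cohomology vanishes because $n\geq 2$. As $\oh_X$ is a direct summand of $f_*\oh_Y$, we get $\Ext^1(G_a,G_b)=0$. Now apply Theorem \ref{semistable}.
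\end{proof}

\begin{thebibliography}{BVdB03}
\small

\bibitem[BF12]{BF} M. Ballard and D. Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012); arXiv:0905.1444.

\bibitem[BFK12]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012); arXiv:1012.0864.

\bibitem[Bei78]{Bei} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BVdB03]{BVdB} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Fal93]{Fal} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[FH23]{FH} D. Favero and J. Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. 9 (2023).

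\bibitem[Fuj90]{Fuj} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge University Press, 1990.

\bibitem[HHL24]{HHL} A. Hanlon, J. Hicks and O. Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KO73]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[KP26]{KP} Y. Khromenkov and D. Pirozhkov, \emph{Rouquier dimension of gluings of curve-like categories}, arXiv:2612.20281.

\bibitem[MM86]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem[MTY26]{MTY} S. Ma, Y. Tu and S. Yang, \emph{On the unboundedness of Orlov spectra}, arXiv:2612.30457.

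\bibitem[Muk78]{Muk} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978).

\bibitem[Ola23]{Ola} N. Olander, \emph{Ample line bundles and generation time}, J. Reine Angew. Math. 800 (2023).

\bibitem[Orl09]{Orl} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009); arXiv:0804.1163.

\bibitem[Rou08]{Rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Sei08]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
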